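# Exact Rellich constants on annuli and symmetry breaking in every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Michelat and Rivière estimated the first eigenvalue of a weighted fourth-order problem on long annuli up to a factor of four. We determine this eigenvalue and its eigenspace on every annulus, in every dimension. We then treat the polyharmonic Rellich inequality of order $2k$ in $\mathbb R^d$. Its minimiser is radial on every annulus unless $2k-d\in\{2,6,10,\dots\}$, and in those cases symmetry breaks at exactly one modulus. The main tool is a single-crossing theorem for ground states of clamped operators of arbitrary order.

## 1. Introduction

Let $r$ be the distance to the origin in $\mathbb R^d$, $d\ge2$. Put
$$\Omega=\{a<r<b\},\qquad L=\log(b/a),\qquad \mathscr L_mu=r^{1-m}\Delta(r^{m-1}u)\quad(m>0).$$
For $k\ge 2$ we study the best constants
$$\lambda_m=\inf_{H^2_0(\Omega)}\frac{\int(\mathscr L_mu)^2}{\int r^{-4}u^2},\qquad
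\Lambda_k=\inf_{H^k_0(\Omega)}\frac{\int|\nabla^ku|^2}{\int r^{-2k}u^2},\qquad
\mu_m=\inf_{H^2_0(\Omega)}\frac{\int(\mathscr L_mu)^2}{\int r^{-2}|\nabla u|^2}.$$
A degree $n$ is *optimal* if some minimiser is a function of $r$ times a spherical harmonic of degree $n$. We write
$$t=\log\frac r{\sqrt{ab}}\in I=\Big(-\frac L2,\frac L2\Big),\qquad \nu_n=n+\frac d2-1,\qquad \tau_n=2(\nu_n^2+m^2),$$
and use the polynomials
$$P_n(x)=\big(x+(\nu_n-m)^2\big)\big(x+(\nu_n+m)^2\big),\qquad Q_n(x)=x+\nu_n^2+3-d,$$
$$S_n(x)=\prod_{i=0}^{k-1}\big(x+(\nu_n-k+1+2i)^2\big).$$

### Known results

Let $d=2$, let $m\ge1$ be an integer, and let $L$ be large. Michelat and Rivière [MR, Theorem A] proved that degree $m$ is optimal for $\lambda_m$ and that
$$P_m(\pi^2/L^2)<\lambda_m<P_m(4\pi^2/L^2).\tag{1}$$
Their bounds for $\mu_m$ [MR, Theorem B] differ asymptotically by a factor of $8$. They obtained analogous bounds on long annuli for $m=1$ and $d\ge3$. They asked whether $\lambda_1$ has non-radial minimisers on thin annuli in $\mathbb R^4$ [MR, Remark 5.2]. These inequalities are used to prove Morse index stability [M1, M2].

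Gesztesy and Pang [GP] obtained the optimal weighted Hardy inequality on annuli. For $\lambda_m$ they proved the lower bound $P_n(\pi^2/L^2)$ in each degree, for all $d,m,L$ [GP, Lemma 4.4]. They bounded $\Lambda_k$ from below by iteration. Iteration can lose the order of magnitude: for $d=2$, $k=4$ it gives $L^{-4}$, while Theorem 2 below gives $L^{-2}$. The work of Caldiroli and Musina [CM1, CM2] concerns cones and domains reaching the origin or infinity.

To my knowledge, neither the exact constants on annuli nor the ranges of $L$ in which the minimisers are radial were known.

### New results

The exact constants are given by roots of
$$\omega\tan\frac{\omega L}2+\kappa\tanh\frac{\kappa L}2=0,\qquad \frac\pi L<\omega<\frac{2\pi}L,\tag{2}$$
where $\kappa>0$ is a specified function of $\omega$. In each use below, the root exists and is unique.

**Theorem 1.** *Let $d\ge2$ and $m>0$. Let $\omega_n=\omega_n(L)$ solve (2) with $\kappa^2=\omega^2+\tau_n$. Put $c_n=m^2-\frac12(\nu_{n-1}^2+\nu_n^2)$, and let $N$ be the number of $n\ge1$ with $c_n>0$.*

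*(a) For $1\le n\le N$, the equality $P_n(\omega_n^2)=P_{n-1}(\omega_{n-1}^2)$ holds at exactly one modulus $L=L_n$. Moreover*
$$L_1<\dots<L_N,\qquad \pi^2<c_nL_n^2\le\tfrac43\pi^2 .$$

*(b) Put $L_0=0$ and $L_{N+1}=\infty$. Degree $n$ is optimal for $\lambda_m$ if and only if $n\le N$ and $L_n\le L\le L_{n+1}$. In that case*
$$\lambda_m=P_n(\omega_n^2).$$
*The first eigenspace is spanned by the functions*
$$r^{2-d/2}\Big(\frac{\cos\omega_nt}{\cos(\omega_nL/2)}-\frac{\cosh\kappa t}{\cosh(\kappa L/2)}\Big)Y,$$
*where $n$ is optimal and $Y$ is a spherical harmonic of degree $n$.*

*(c) As $L\to\infty$, $\ \lambda_m=P_N\big(\pi^2/(L-2\tau_N^{-1/2})^2\big)+O(L^{-5})$.*

If $d=2$ and $m$ is an integer, then $N=m$. The optimal degree passes through $0,1,\dots,m$ in order, and (1) improves to
$$\lambda_m=\frac{4m^2\pi^2}{(L-1/m)^2}+\frac{\pi^4}{(L-1/m)^4}+O(L^{-5}).$$
If $m=1$ and $d\ge3$, then $N=0$, so the minimiser is radial on every annulus. This answers the question in [MR, Remark 5.2].

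For a monic polynomial $S$ with $S'>0$ on $[0,\infty)$, write $(S(x)-S(0))/x=\prod_i(x+\kappa_i^2)$ with $\operatorname{Re}\kappa_i>0$, and set $\delta(S)=\sum_i\kappa_i^{-1}$.

**Theorem 2.** *Let $k,d\ge2$.*

*(a) If $2k-d\notin\{2,6,10,\dots\}$, then on every annulus the minimiser of $\Lambda_k$ is unique up to a factor, is radial, and does not change sign.*

*(b) If $2k-d\in\{2,6,10,\dots\}$, there is $L_*(k,d)\in(0,\infty)$ with the following properties. For $L<L_*$ the conclusion of (a) holds. For $L>L_*$ only degree $1$ is optimal, and the first eigenspace has dimension $d$. For $L=L_*$ exactly the degrees $0$ and $1$ are optimal, and the dimension is $d+1$.*

*(c) Let $S=S_0$ in case (a) and $S=S_1$ in case (b). As $L\to\infty$,*
$$\Lambda_k=S\Big(\frac{\pi^2}{(L-2\delta(S))^2}\Big)+O(L^{-5}).$$

For example, in the critical dimension $d=2k$ we have $S=x\prod_{j=1}^{k-1}(x+4j^2)$ and $2\delta(S)=1+\frac12+\dots+\frac1{k-1}$.

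**Theorem 3.** *Let $R_n=P_n/Q_n$. In the cases below, let $\tilde\omega_n$ solve (2) with $\kappa^2=\omega^2+\tau_n-R_n(\omega^2)$.*

*(a) Let $d=2$, let $m\geq 1$ be an integer, and let $L\ge4\pi$. Then only degree $m$ is optimal for $\mu_m$, and*
$$\mu_m=R_m(\tilde\omega_m^2)=R_m\big(\pi^2/(L-1/m)^2\big)+O(L^{-5}).$$

*(b) Let $m=1$. For all $d\ge2$ and $L>0$, $\ \mu_1=\min_nR_n(\tilde\omega_n^2)$, with the convention $\tilde\omega_0=2\pi/L$ when $d=4$. If $d\le4$, no annulus has a radial minimiser. If $d\ge5$, there is no radial minimiser when $L\le\pi/d$.*

For $d\ge5$ the minimiser of $\mu_1$ on long annuli is radial [MR], so here symmetry breaks on *thin* annuli. I do not determine all the transitions for $\mu_m$.

## 2. The one-dimensional problem

Extend $w\in H_0^k(I)$ by zero. For a polynomial $F$ of degree at most $k$, put
$$F[w]=\frac1{2\pi}\int_{\mathbb R}F(\xi^2)|\hat w(\xi)|^2\,d\xi .$$

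We use the standard Emden–Fowler reduction, as in [CM1]. If $Y$ is an $L^2$-normalised spherical harmonic of degree $n$, then
$$\Delta(r^\gamma w(t)Y)=r^{\gamma-2}\big((\partial_t+\gamma+\nu_0)^2-\nu_n^2\big)w\cdot Y .$$
For $u=r^{2-d/2}wY$ this gives
$$\int(\mathscr L_mu)^2=P_n[w],\qquad\int r^{-2}|\nabla u|^2=Q_n[w],\qquad\int r^{-4}u^2=\|w\|^2 .$$
For $u=r^{k-d/2}wY$ it gives
$$\int|\nabla^ku|^2=\int u(-\Delta)^ku=S_n[w],\qquad \int r^{-2k}u^2=\|w\|^2,$$
because $\prod_{i=0}^{k-1}\big(\nu_n^2-(k-1-2i+\mathrm i\xi)^2\big)=S_n(\xi^2)$.

All these forms are diagonal in an orthonormal basis of spherical harmonics. Each constant is therefore the minimum over $n$ of one-dimensional constants, and its eigenspace is the sum of those of the optimal degrees.

Now let $P$ be a real monic polynomial of degree $k\ge2$, and let $Q$ have degree less than $k$. Put $R=P/Q$, and assume that $Q>0$ and $R'>0$ on $[0,\infty)$. The eigenvalues $E_1\le E_2\le\cdots$ of $P[w]/Q[w]$ on $H^k_0(I)$ exceed $R(0)$. We may thus write $E_j=R(\theta_j^2/L^2)$ with $\theta_j>0$.

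For $\omega\ge0$, factor
$$P(x)-R(\omega^2)Q(x)=(x-\omega^2)T_\omega(x).$$
Since $T_\omega>0$ on $[0,\infty)$, we have $T_\omega=\prod_{i=1}^{k-1}(x+\kappa_i(\omega)^2)$ with $\operatorname{Re}\kappa_i>0$. This factorisation, and the phase equation (4) below, are continuous analogues of a method for Toeplitz matrices [BGM].

**Proposition 4.**

1. *$j\pi\le\theta_j\le(j+k-1)\pi$.*
2. *$E_1$ is simple and its eigenfunction is even.*
3. *If $k=2$, then $\theta_1/L$ is the unique root of (2) with $\kappa=\kappa_1(\omega)$.*
4. *As $L\to\infty$, $\ E_1=R\big(\pi^2/(L-2\delta)^2\big)+O(L^{-5})$, where $\delta=\sum_i\kappa_i(0)^{-1}$.*

*Proof.* **1.** The polynomial $q_\omega(z)=\prod_i(z+\kappa_i)$ is real, and $|q_\omega(\mathrm i\xi)|^2=T_\omega(\xi^2)$. With $v=q_\omega(\partial_t)w$,
$$P[w]-R(\omega^2)Q[w]=\int_I(v'^2-\omega^2v^2).\tag{3}$$
The map $w\mapsto v$ injects $H^k_0$ into $H^1_0$. Its range has codimension at most $k-1$. Indeed, given $v\in H_0^1$, solve $q_\omega(\partial_t)w=v$ with zero Cauchy data at the left endpoint. Then $w\in H_0^k$ as soon as its $k-1$ Cauchy data at the right endpoint vanish.

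For $\omega=j\pi/L$, the right side of (3) has negative index $j-1$ on $H_0^1$. For $\omega=(j+k-1)\pi/L$, it is nonpositive on a subspace of dimension $j+k-1$. The min–max principle gives the two bounds.

**2.** Let $\omega=\theta_1/L$ and $F=(x-\omega^2)T_\omega$, so that $F[\cdot]\ge0$. Suppose a first eigenfunction $w$ has integral zero. Then $w=W'$ with $W\in H_0^{k+1}$, and $(xF)[W]=F[w]=0$. Hence
$$\omega^2F[W]=-\big((x-\omega^2)^2T_\omega\big)[W]<0,$$
a contradiction. So every first eigenfunction has nonzero integral. This gives simplicity, and then reflection gives evenness.

**3.** The even solutions of the eigenvalue equation are $A\cos\omega t+B\cosh\kappa t$. A nonzero one satisfies the boundary conditions exactly when
$$\omega\sin\tfrac{\omega L}2\cosh\tfrac{\kappa L}2+\kappa\cos\tfrac{\omega L}2\sinh\tfrac{\kappa L}2=0 .$$
This is the classical frequency equation of a clamped beam. It fails at $\omega L=\pi$ and $\omega L=2\pi$, so $\theta_1/L$ solves (2). Conversely, any root of (2) gives an eigenvalue, which must be $E_1$ because $\theta_2\ge2\pi$.

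**4.** Translate $I$ to $(0,L)$ and let $0<\omega\le1$. The eigenvalue equation is
$$(\partial_t^2+\omega^2)\,q_\omega(\partial_t)\,q_\omega(-\partial_t)\,w=0.$$
Its solutions symmetric about $L/2$ are
$$w=A\cos\omega(t-L/2)+y(t)+y(L-t),\qquad q_\omega(\partial_t)y=0.$$
The zeros of $q_\omega$, $0\le\omega\le1$, lie in a compact subset of the open left half-plane. So $y,\dots,y^{(k-1)}$ are bounded by $Ce^{-ct}$ times the norm of the Cauchy data of $y$ at $0$, uniformly in $\omega$.

The conditions $w^{(i)}(0)=0$, $i\le k-2$, form a linear system for these data, with matrix $\mathrm{Id}+O(e^{-cL})$. For large $L$ the data are therefore $A$ times a bounded vector, continuous in $\omega$. The remaining boundary condition is equivalent to $q_\omega(\partial_t)w(0)=0$. Put $\eta(\omega)=\arg q_\omega(\mathrm i\omega)$, with $\eta(0)=0$. Then an even eigenfunction exists exactly when
$$\cos\big(\omega L/2-\eta(\omega)\big)=\varepsilon_L(\omega),\tag{4}$$
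where $\varepsilon_L$ is real, continuous, and uniformly $O(e^{-cL})$.

The zeros of $q_\omega(z)q_\omega(-z)=T_\omega(-z^2)$ stay off the imaginary axis, so the coefficients of $q_\omega$ are analytic in $\omega^2$. Hence $\eta(\omega)=\delta\omega+O(\omega^3)$.

By the intermediate value theorem, (4) has a root with $\pi/2<\omega L<3\pi/2$. Thus $\pi\le\theta_1\le3\pi/2$, and (4) at $\omega=\theta_1/L$ gives
$$\omega L=\pi+2\eta(\omega)+O(e^{-cL}).$$
So $\omega=\pi/(L-2\delta)+O(L^{-4})$, which proves the claim. ∎

When $Q=1$, we write $E(P;L)$ for $E_1$.

## 3. A single-crossing theorem

**Theorem 5.** *Let $P$ and $\tilde P$ be monic of degree $k\ge2$, with nonnegative coefficients and $P'(0),\tilde P'(0)>0$. Suppose that $\tilde P'/P'$ is strictly decreasing on $[0,\infty)$. Then*
$$L\longmapsto E(\tilde P;L)-E(P;L)$$
*is continuous and strictly decreasing on $(0,\infty)$, from $+\infty$ to $\tilde P(0)-P(0)$.*

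We first prove a finite-dimensional inequality. Its use of the zeros of an orthogonal polynomial is in the spirit of Markov's monotonicity theorem [Sz, §6.12].

Let $\sigma$ be a nonzero, atomless, positive measure on $[0,\infty)$ with finite moments up to order $2J+k$. For $\deg P\le k$, define
$$\mathcal E(P)=\min\Big\{\int Pp^2\,d\sigma:\ p\in\mathbb R[x],\ \deg p\le J,\ \int p^2\,d\sigma=1\Big\}.$$
For a minimiser $p$, write $\langle f\rangle=\int fp^2\,d\sigma$.

**Lemma 6.** *Suppose $P'>0$ on $[0,\infty)$. Then $\mathcal E$ is smooth near $P$, and $d\mathcal E_P(\phi)=\langle\phi\rangle$. Let $\phi,\psi$ be polynomials of degree at most $k$. If $\phi'/P'$ is nonincreasing and $\psi'/P'$ is nondecreasing on $[0,\infty)$, then*
$$d^2\mathcal E_P(\phi,\psi)\ge0 .$$

*Proof.* **Zeros of the minimiser.** Write $\mathcal E=P(x_0)$ with $x_0>0$. Then $P-\mathcal E=(x-x_0)T$ with $T>0$ on $[0,\infty)$. Put
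$$\mathcal B(f,g)=\int(P-\mathcal E)fg\,d\sigma .$$
We have $\mathcal B(p,f)=0$ whenever $\deg f\le J$. Hence $(x-x_0)p$ changes sign at least $J+1$ times in $(0,\infty)$, since otherwise we could choose $f$ with the same sign changes.

So every minimiser has degree exactly $J$, with simple positive zeros $x_1,\dots,x_J$ different from $x_0$. Two independent minimisers would have a combination of lower degree, so the lowest eigenvalue is simple. This gives smoothness and the formula for $d\mathcal E$. It also shows that $\mathcal B\geq 0$ has kernel $\mathbb Rp$.

**Diagonalisation.** The polynomials $y_i=p/(x_i-x)$, together with $p$, form a basis of the polynomials of degree at most $J$. For $i\ne j$,
$$y_iy_j=\frac{p\,(y_i-y_j)}{x_j-x_i},$$
so $\mathcal B(y_i,y_j)=0$. Put
$$K_i(\phi)=\int(\phi-\langle\phi\rangle)\,p\,y_i\,d\sigma .$$
The derivative $\dot p$ of the minimiser in the direction $\phi$ satisfies $\mathcal B(\dot p,y_i)=-K_i(\phi)$. Therefore
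$$d^2\mathcal E_P(\phi,\psi)=2\int(\psi-\langle\psi\rangle)\,p\,\dot p\,d\sigma=-2\sum_{i=1}^J\frac{K_i(\phi)K_i(\psi)}{\mathcal B(y_i,y_i)} .\tag{5}$$

**Signs.** Fix $i$ and put
$$\chi(x)=\frac{P(x_i)-P(x)}{x_i-x}>0,\qquad h(x)=\frac{\phi(x_i)-\phi(x)}{P(x_i)-P(x)},\qquad Z=\int p\,y_i\,d\sigma .$$
The function $h$ is nonincreasing, because $\phi\circ P^{-1}$ is concave. The identity $\mathcal B(p,y_i)=0$ reads $(P(x_i)-\mathcal E)Z=\langle\chi\rangle$. Similarly,
$$K_i(\phi)=(\phi(x_i)-\langle\phi\rangle)Z-\langle\chi h\rangle.$$
Combining these gives
$$(P(x_i)-\mathcal E)\,K_i(\phi)=\langle\chi\rangle\,\langle\chi h\,(x_i-x)\rangle-\langle\chi h\rangle\,\langle\chi\,(x_i-x)\rangle .$$
The right side is nonnegative by Chebyshev's integral inequality for the measure $\chi p^2d\sigma$, since $h$ and $x_i-x$ are both nonincreasing.

The same argument applies to $-\psi$. As $P(x_i)\ne\mathcal E$, we get $K_i(\phi)K_i(\psi)\le0$. Now (5) proves the lemma. ∎

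*Proof of Theorem 5.* Put $D=\tilde P-P$. The ratio $\tilde P'/P'$ decreases strictly to $1$, so the polynomial $D'$ is positive on $[0,\infty)$. Hence $c:=\inf_{[0,\infty)}D'>0$.

By scaling, $E(P;L)=E(P(s\,\cdot);1)$ with $s=L^{-2}$. This is continuous in $s$, and it allows us to work on $(-\frac12,\frac12)$.

Let $\varphi_j=\cos^{k+2j}(\pi t)$, extended by zero, and let $\mathcal V_J=\operatorname{span}(\varphi_0,\dots,\varphi_J)$. The union of these spaces is dense in the even part of $H^k_0$. Indeed, if $w\in C_c^\infty$ is even, then $w/\varphi_0$ extends to a smooth, even, $1$-periodic function. Its Fourier sums converge in $C^k$ and are polynomials in $\cos^2\pi t$.

For $j\ge1$ and $l=k+2j$,
$$-\varphi_j''=\pi^2\big(l^2\varphi_j-l(l-1)\varphi_{j-1}\big).$$
Hence $\mathcal V_J=\{p(-\partial_t^2)\varphi_J:\deg p\le J\}$. Let $\sigma$ be the image of $|\hat\varphi_J|^2d\xi$ under $\xi\mapsto\xi^2$. It has the required moments, since $\varphi_J\in H^{k+2J}(\mathbb R)$. Then $\mathcal E(P)$ is the minimum of $P[w]/\|w\|^2$ on $\mathcal V_J$. Poincaré's inequality gives $\langle x\rangle\ge\pi^2$.

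For $0\le\gamma\le1$, put $P^\gamma=P+\gamma D$ and $\Phi(\gamma,s)=\mathcal E(P^\gamma(s\,\cdot))$. Then
$$\partial_s\partial_\gamma\Phi=\langle xD'(sx)\rangle+d^2\mathcal E\big(D(sx),\,x(P^\gamma)'(sx)\big).$$
Lemma 6 applies to the last term:

- The ratio $D'/(P^\gamma)'$ is an increasing function of $\tilde P'/P'$, so it is decreasing in $x$.
- The ratio $(x(P^\gamma)')'/(P^\gamma)'=1+x(P^\gamma)''/(P^\gamma)'$ is nondecreasing. Indeed, $(P^\gamma)'$ has nonnegative coefficients, so $y\mapsto\log (P^\gamma)'(e^y)$ is convex.

Thus $\partial_s\partial_\gamma\Phi\ge c\pi^2$. Integrate in $\gamma$ and let $J\to\infty$. The ground states are even by Proposition 4(2), so we obtain that
$$E(\tilde P;L)-E(P;L)-c\pi^2L^{-2}$$
is nonincreasing in $L$. This gives strict monotonicity and the limit as $L\to0$. The limit as $L\to\infty$ follows from Proposition 4(1). ∎

## 4. Proof of Theorem 1

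**Lemma 7.** *Let $\tau\in\mathbb R$, and let $w$ minimise $\|w''\|^2+\tau\|w'\|^2$ on $\{w\in H_0^2(I):\|w\|=1\}$. Suppose the minimum is nonnegative. Then $M=\|w'\|^2$ satisfies*
$$\frac{\pi^2}{L^2}<M\le\frac{4\pi^2}{3L^2},\qquad\|w''\|^2\ge3M^2 .$$

*Proof.* The lower bound is Poincaré's inequality, whose extremal is not in $H_0^2$.

Put $B=4\pi^2/L^2$. For $v\in H_0^2$, the derivative $v'$ is periodic with mean zero, so Wirtinger's inequality gives $\|v''\|^2\ge B\|v'\|^2$. Equality holds exactly for multiples of $\cos^2(\pi t/L)$, and these satisfy $\|v'\|^2=\frac B3\|v\|^2$. Hence
$$(B+\tau)M\le\text{minimum}\le(B+\tau)B/3 .$$
In particular $B+\tau\ge0$. If $B+\tau>0$, then $M\le B/3$. If $B+\tau=0$, then $w$ gives equality in Wirtinger's inequality, so $M=B/3$. Finally, $\|w''\|^2\ge BM\ge3M^2$. ∎

**Lemma 8.** *Fix $L$. For $\tau>0$, let $\omega$ solve (2) with $\kappa^2=\omega^2+\tau$. Then $X=\omega^2$ is a strictly convex function of $\tau$.*

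*Proof.* By scaling, take $L=2$. Let $z_j=(2j-1)^2\pi^2/4$, so that $X\in(z_1,4z_1)$. Define
$$A(X)=-\sqrt X\tan\sqrt X=\sum_{j\ge1}\frac{2X}{X-z_j},\qquad C(Y)=\sqrt Y\tanh\sqrt Y=\sum_{j\ge1}\frac{2Y}{Y+z_j}.$$
The function $A$ is positive and decreasing on $(z_1,4z_1)$. The function $C$ is an increasing concave bijection of $(0,\infty)$. Equation (2) says that
$$\tau=C^{-1}(A(X))-X,\tag{6}$$
and the right side is strictly decreasing in $X$.

At $X=3z_1$ we have $\sqrt X\in(5\pi/6,\pi)$, so $A(X)<\sqrt{X/3}<C(X)$. The right side of (6) is then negative. Hence $\tau>0$ forces $X<3z_1$.

On $(z_1,3z_1)$,
$$A''(X)=\sum_j\frac{4z_j}{(X-z_j)^3}\ge\frac4{z_1^2}\Big(\frac18-\sum_{l=3,5,\dots}\frac{l^2}{(l^2-3)^3}\Big)>0,$$
since the last sum is at most $\frac{27}8\big(\frac{\pi^4}{96}-1\big)<\frac1{16}$. So the right side of (6) is strictly convex and decreasing there. Its inverse is therefore strictly convex. ∎

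*Proof of Theorem 1.* By Proposition 4(3), the constant in degree $n$ is $E(P_n;L)=P_n(\omega_n^2)$, and its eigenfunction $w_n$ is the one stated. Put
$$\Gamma_n(L)=E(P_n;L)-E(P_{n-1};L),\qquad h_n=\tau_n-\tau_{n-1}>0 .$$
We have $P_n-P_{n-1}=h_n(x-c_n)$. Thus $P_n'/P_{n-1}'=1+h_n/P_{n-1}'$ is strictly decreasing. By Theorem 5, $\Gamma_n$ decreases strictly from $+\infty$ to $-h_nc_n$. It is therefore positive for all $L$ if $n>N$, and it has exactly one zero $L_n$ if $n\le N$.

Normalise $\|w_n\|=1$, and use each of $w_n,w_{n-1}$ as a test function for the other problem. This gives
$$\|w_n'\|^2-c_n\le\Gamma_n/h_n\le\|w_{n-1}'\|^2-c_n .$$
At $L=L_n$, Lemma 7 yields $\pi^2<c_nL_n^2\le\frac43\pi^2$.

Next, $E(P_n;L)$ is the value at $\tau=\tau_n$ of
$$(X(\tau)+\tau/2)^2-2m^2\tau+4m^4,$$
which is strictly convex by Lemma 8. So the chord slopes $\Gamma_n/h_n$ increase strictly with $n$. In particular $\Gamma_{n+1}(L_n)>0$, which gives $L_n<L_{n+1}$. This proves (a).

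Part (b) follows from the signs of the $\Gamma_n$. Part (c) is Proposition 4(4) for $P_N$, since $T_0=x+\tau_N$. ∎

## 5. Proof of Theorem 2

Each $S_n$ has nonnegative coefficients. At most one of its factors vanishes at $0$, so $S_n'(0)>0$. For $x>0$,
$$\frac{S_{n+2}}{S_n}=\frac{x+(\nu_n+k+1)^2}{x+(\nu_n-k+1)^2}>1 .$$
Hence only the degrees $0$ and $1$ can be optimal.

Put $\alpha=k-d/2$ and $\mathcal J=\{-\alpha,-\alpha+2,\dots,\alpha+d-2\}$. Then
$$S_0=\prod_{j\in\mathcal J}(x+j^2),\qquad\frac{S_1}{S_0}=\prod_{j\in\mathcal J}\frac{x+(j+1)^2}{x+j^2}.\tag{7}$$
Case (b) of the theorem is the case where $\alpha$ is a positive odd integer.

### 5.1. Alternating sums

For $x>0$ and integers $j$, put $f_j=(x+j^2)^{-1}$. For $j\ge0$, put
$$g_j=f_j-f_{j+1},\qquad U_j=\sum_{i\ge0}(-1)^ig_{j+i}.$$
Then $U_j+U_{j+1}=g_j$. The classical expansions of $\sinh$ give
$$U_0=\sum_{j\in\mathbb Z}(-1)^jf_j=\frac\pi{\sqrt x\,\sinh(\pi\sqrt x)}=\frac1x\prod_{l\ge1}\Big(1+\frac x{l^2}\Big)^{-1}.\tag{8}$$

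**Lemma 9.** *If $j\geq1$ is odd, then $U_0+U_j>0$. If $j\ge2$ is even, then $(x+1)^2U_j$ is positive and nondecreasing in $x$.*

*Proof.* Call a sequence or function *unimodal* if it is first nondecreasing and then nonincreasing. The integrals of a unimodal function over consecutive unit intervals form a unimodal sequence.

Suppose that $\vartheta_j\to0$ and that $\epsilon_j=\vartheta_j+\vartheta_{j+1}$ is unimodal. Since $\vartheta_{j+2}-\vartheta_j=\epsilon_{j+1}-\epsilon_j$, the sequence $\vartheta$ is unimodal along each parity class. Hence
$$\vartheta_{j+2i}\ge\min(\vartheta_j,0)\qquad(i\ge0).\tag{9}$$

The sequence $g_j=\int_j^{j+1}2y(x+y^2)^{-2}dy$ is unimodal. So for odd $j$, (9) gives
$$U_0+U_j\ge\min(U_0+U_1,\,U_0)=\min(g_0,U_0)>0 .$$

For the second claim, take $\vartheta_j=\partial_x\big((x+1)^2U_j\big)$ for $j\ge1$. Then
$$\epsilon_j=\partial_x\big((x+1)^2g_j\big)=\int_j^{j+1}\frac{4(x+1)\,y\,(y^2-1)}{(x+y^2)^3}\,dy>0.\tag{10}$$
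These terms are $O(j^{-3})$, locally uniformly in $x$. This justifies termwise differentiation and shows that $\vartheta_j\to0$. The integrand is unimodal on $y\ge1$, because $y$ times its logarithmic derivative is
$$1+\frac{2y^2}{y^2-1}-\frac{6y^2}{x+y^2},$$
which is decreasing. By (9), it suffices to show that $\vartheta_2\ge0$.

Let $z(x)=\prod_{l\ge3}(1+x/l^2)^{-1}$. From $U_2=U_0-g_0+g_1$ and (8),
$$(x+1)^2U_2=\frac{x+1}{x+4}\Big(2-4\,\frac{1-z(x)}x\Big).$$
The function $z$ is log-convex, hence convex. So $(1-z)/x$ decreases from $\sum_{l\ge3}l^{-2}<\frac12$. Both factors on the right are therefore positive and increasing, and $\vartheta_2\ge0$.

Finally, at $x=0$ the series for $U_j$, $j\geq2$, is alternating with strictly decreasing terms. Its sum is positive, so monotonicity gives positivity for all $x$. ∎

### 5.2. Case (a): $S_1>S_0$ on $(0,\infty)$

In (7), every factor of $S_1/S_0$ with $j\ge0$ exceeds $1$. This settles the case $\alpha\le0$.

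Suppose $\alpha>0$ and $d$ is odd. The map $j\mapsto-j-1$ permutes $\{-\alpha,-\alpha+2,\dots,\alpha-1\}$, so the corresponding factors have product $1$. At least one factor remains, and all remaining factors exceed $1$.

Suppose $\alpha$ is a positive even integer. The product of the factors with $|j|\le\alpha$ has logarithmic derivative
$$-(g_0-g_1+\dots+g_\alpha)=-(U_0+U_{\alpha+1})<0,$$
by Lemma 9. This product tends to $1$ at infinity, so it exceeds $1$. Any remaining factors also exceed $1$.

Hence $E(S_1;L)>E(S_0;L)$ for every $L$.

### 5.3. Case (b): $S_1'/S_0'$ is strictly decreasing

Let $\alpha$ be a positive odd integer, so that $d$ is even. For $x>0$ define
$$G=\frac{S_1}{\sinh^2(\pi\sqrt x/2)},\qquad \rho=\frac{S_1}{S_0}\coth^2\frac{\pi\sqrt x}2,\qquad V=-\frac{\rho'}\rho,\qquad \ell=\frac{S_0'}{S_0}.$$
Then $S_1=\rho S_0-G$, and therefore
$$\frac{S_1'}{S_0'}=\rho\Big(1-\frac V\ell\Big)+\frac{-G'}{S_0'} .\tag{11}$$

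**The second term.** The polynomial $S_1$ is a product of factors $x+j^2$ over distinct even integers $j$, including $0$. Also
$$\sinh^2\frac{\pi\sqrt x}2=\frac{\pi^2x}4\prod_{j\in2\mathbb Z\setminus\{0\}}\Big(1+\frac x{j^2}\Big).$$
So $G$ is a positive constant times a product of factors $(1+x/j^2)^{-1}$. Thus $G'<0<G''$. Since $S_0'$ is positive and increasing, the second term of (11) is strictly decreasing.

**The first term.** Its derivative is
$$-\frac{\rho V}\ell\Big(\ell-\frac{\ell'}\ell+\frac{V'}V-V\Big).\tag{12}$$
The logarithmic derivative of $\coth^2(\pi\sqrt x/2)$ is $-U_0$. By (7) and (8),
$$V=\sum_{j\ge\alpha+1}(-1)^jf_j+\sum_{j\ge\alpha+d}(-1)^jf_j=U_{\alpha+1}+\sum_{i=1}^{d/2-1}g_{\alpha+2i}.$$
In the middle expression, the first sum is less than $f_{\alpha+1}$ and the second is negative. Hence $V<f_1$. The last expression, Lemma 9 and (10) show that $(x+1)^2V$ is positive and nondecreasing. Hence $V>0$ and $V'/V\ge-2f_1$.

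Finally, $\ell=\sum_{j\in\mathcal J}f_j$ and $\pm1\in\mathcal J$. So $\ell\ge2f_1$ and $-\ell'\ge2f_1^2$, which gives
$$\ell-\ell'/\ell\ge\ell+2f_1^2/\ell\ge3f_1 .$$
The bracket in (12) thus exceeds $3f_1-2f_1-f_1=0$. So the first term of (11) is also decreasing.

### 5.4. Conclusion

In case (b), Theorem 5 shows that $E(S_1;L)-E(S_0;L)$ decreases strictly from $+\infty$ to $S_1(0)-S_0(0)=-S_0(0)<0$. Its unique zero is $L_*$.

In both cases, the multiplicities follow from Proposition 4(2), and part (c) follows from Proposition 4(4).

It remains to show that the radial ground state $w$ has constant sign. We use the classical disconjugacy argument. Let $\mathcal G$ be the inverse of $S_0(-\partial_t^2)$ with clamped boundary conditions, and let $f>0$ be continuous on $\bar I$.

Up to sign, $S_0(-\partial_t^2)$ is a product of $2k$ real first-order factors $\partial_t-\beta=e^{\beta t}\partial_te^{-\beta t}$. If $\mathcal Gf$ had an interior zero, it would have $2k+1$ zeros in $\bar I$, counted with multiplicity. Rolle's theorem would then give a zero of $f$. Since $\int f\,\mathcal Gf>0$, it follows that $\mathcal Gf>0$ in $I$.

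By density, $\mathcal G$ preserves nonnegativity. Hence $\int|w|\,\mathcal G|w|\ge\int w\,\mathcal Gw$, so $|w|$ is also a ground state. Simplicity gives $w=\pm|w|$. ∎

## 6. Proof of Theorem 3

**(a)** Here $Q_n=x+n^2+1\le x+(n+m)^2$. For $n\ne m$ this gives $R_n\ge(n-m)^2\ge1$. On the other hand,
$$R_m=x+\frac{(3m^2-1)x}{x+m^2+1}$$
satisfies $R_m'>0$ and $R_m\le4x$. By Proposition 4(3), the constant in degree $m$ is $R_m(\tilde\omega_m^2)<16\pi^2/L^2\le1$. So only degree $m$ is optimal. Proposition 4(4), with $T_0=x+4m^2$, gives the expansion.

**(b)** We have $(\nu_n-1)^2\le Q_n(0)\le(\nu_n+1)^2$. Hence
$$R_n=x+\text{const}-C_n/Q_n\quad\text{with } C_n\ge0,$$
so $R_n'\ge1$. Also $Q_n(0)>0$ unless $(d,n)=(4,0)$. Apart from that case, Proposition 4(3) gives the stated value in each degree.

For $(d,n)=(4,0)$, the quotient is $4+\|w''\|^2/\|w'\|^2$. Its minimum is $4+4\pi^2/L^2$ by Wirtinger's inequality, a value already found in [MR].

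To compare degrees $0$ and $1$, put $\zeta=(d-4)^2/4$. Then $Q_0=x+\zeta$ and $P_0=(x+\zeta)(x+d^2/4)$. Let $\mu\ge d^2/4$ be the constant in degree $0$. Let $w$ be its minimiser with $\|w\|=1$, and put $M=\|w'\|^2$.

The form $(P_0-\mu Q_0)[\cdot]$ is nonnegative and vanishes at $w$. Its constant coefficient is $-\zeta(\mu-d^2/4)\le0$. So Lemma 7 applies to $w$, and
$$\mu=\frac{d^2}4+\frac{\|w''\|^2+\zeta M}{M+\zeta}\ge\frac{d^2}4+2M+\frac{M(M-\zeta)}{M+\zeta}.$$
Using $w$ as a test function in degree $1$ gives
$$\frac{(P_1-\mu Q_1)[w]}{d-1}=2M+\frac{d^2}2-d-1-\mu\le\frac{d^2}4-d-1-\frac{M(M-\zeta)}{M+\zeta}.\tag{13}$$
The last fraction is at least $\max(-\zeta,\,M-2\zeta)$.

- If $d\in\{2,3,4\}$, then (13) is at most $\frac12d^2-3d+3<0$.
- If $d\ge5$ and $L\le\pi/d$, then $M>d^2$, and (13) is at most $\frac34d^2-5d+7-M<0$.

In both cases degree $1$ has a strictly smaller constant than degree $0$. So no minimiser is radial. ∎

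## References

[BGM] A. Böttcher, S. M. Grudsky, E. A. Maksimenko, *Inside the eigenvalues of certain Hermitian Toeplitz band matrices*, J. Comput. Appl. Math. 233 (2010).

[CM1] P. Caldiroli, R. Musina, *Rellich inequalities with weights*, arXiv:1103.6184.

[CM2] P. Caldiroli, R. Musina, *Rellich–Poincaré inequalities and improved Rellich inequalities*, arXiv:2611.05343.

[GP] F. Gesztesy, M. M. H. Pang, *Optimal power-weighted Birman–Hardy–Rellich-type inequalities on finite intervals and annuli*, arXiv:2408.01884.

[M1] A. Michelat, *Morse index stability of biharmonic maps in critical dimension*, arXiv:2312.07494.

[M2] A. Michelat, *Morse index stability of branched Willmore immersions*, arXiv:2506.09005.

[MR] A. Michelat, T. Rivière, *Weighted eigenvalue problems for fourth-order operators in degenerating annuli*, arXiv:2306.04609.

[Sz] G. Szegő, *Orthogonal Polynomials*, AMS Colloquium Publications 23.
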